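\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio={1:1,1:1},totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cr}{C^*_r}
\newcommand{\Zst}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ad}{Ad}

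\title[Obstructions to selfless inclusions and $\Zst$-stability]{$C^*$-irreducible group inclusions that are not selfless, and a McDuff group that is not $\Zst$-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finitely generated group $G$ containing $\F_2$ such that $\Cr(\F_2)\subseteq\Cr(G)$ is a $C^*$-irreducible inclusion of selfless $C^*$-algebras without the relative Dixmier property. So the characterization of $C^*$-simplicity by Powers averaging does not extend to subgroups, and $C^*$-irreducible group inclusions need not be selfless. The group depends on a set $R$ of positive integers. The inclusion is $C^*$-irreducible if and only if $R$ is a set of topological recurrence, and it is selfless if and only if $R$ is a set of measurable recurrence. We also give a finitely presented group whose von Neumann algebra is a McDuff factor and whose reduced $C^*$-algebra is completely selfless but not $\Zst$-stable.
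\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H\leq G$ be countable groups. The inclusion $\Cr(H)\subseteq\Cr(G)$ is \emph{$C^*$-irreducible} if every $C^*$-algebra between the two is simple~\cite{Ror23}. It has the \emph{relative Dixmier property} if for each $a\in\Cr(G)$ there is a scalar in the closed convex hull of the elements $uau^*$ with $u\in\Cr(H)$ unitary. We say that $G$ has \emph{Powers averaging over $H$} if for every finite set $X\subseteq G\setminus\{e\}$ and every $\varepsilon>0$ there are $h_1,\dotsc,h_n\in H$ with
\begin{equation}\label{e:powers}
\Bigl\lVert\frac1n\sum_{i=1}^n\lambda(h_i^{-1}sh_i)\Bigr\rVert<\varepsilon\qquad\text{for all }s\in X.
\end{equation}
Such subgroups are called plump in~\cite{AK20}. Powers averaging implies the relative Dixmier property, which implies $C^*$-irreducibility~\cite[Section~5]{Ror23}. For $H=G$ the three conditions are equivalent by a theorem of Haagerup~\cite{Ha16} and Kennedy~\cite{Ke20}. They are also equivalent when $H$ is normal~\cite{Ur22,BO23} or commensurated~\cite{LS23}. As far as we know, the general case has been open.

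Selfless inclusions~\cite{HKEPR}, recalled in Section~\ref{sec:selfless}, lead to a second question. Every irreducible inclusion of $\mathrm{II}_1$ factors has the von Neumann algebraic form of this property, by Popa's theorem~\cite{Po95}. It is a well-known problem whether $\Cr(G)$ is selfless for every nontrivial $C^*$-simple group~\cite[Problem~XCI]{STW}. The relative form of the problem asks whether every $C^*$-irreducible inclusion $\Cr(H)\subseteq\Cr(G)$ of infinite groups is selfless. Omland recently proved selflessness for the inclusions given by the subgroups of the infinite braid group that contain the pure braid group $P_\infty$~\cite{Om26}. We show that both questions have a negative answer.

\begin{theoremx}\label{t:A}
There is a torsion-free exact group $G$ with three generators, two of which generate a copy of $\F_2$, such that the following hold.
\begin{itemize}
\item[(a)] The inclusion $\Cr(\F_2)\subseteq\Cr(G)$ is $C^*$-irreducible, and $W^*(\F_2)\subseteq W^*(G)$ is an irreducible subfactor.
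\item[(b)] Both $\Cr(\F_2)$ and $\Cr(G)$ are selfless.
\item[(c)] The inclusion does not have the relative Dixmier property. In particular it is not selfless, and $G$ does not have Powers averaging over $\F_2$.
\end{itemize}
\end{theoremx}

The group comes from a family in which all these properties can be decided. Let $R$ be a nonempty set of positive integers. A set $E\subseteq\Z$ is \emph{$R$-independent} if $\abs{v-w}\notin R$ for all $v,w\in E$. The set $R$ is a \emph{set of topological recurrence} if $\Z$ is not a finite union of $R$-independent sets. It is a \emph{set of measurable recurrence} if every $R$-independent set has upper Banach density zero. In Section~\ref{sec:groups} we define a group $G_R=N_R\rtimes\F_2$.

\begin{theoremx}\label{t:B}
The inclusion $\Cr(\F_2)\subseteq\Cr(G_R)$ is $C^*$-irreducible if and only if $R$ is a set of topological recurrence. Moreover the following are equivalent.
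\begin{itemize}
\item[(i)] The inclusion is selfless.
\item[(ii)] The inclusion has the relative Dixmier property.
\item[(iii)] The set $R$ is a set of measurable recurrence.
\end{itemize}
\end{theoremx}

K\v{r}\'{\i}\v{z} proved that there is a set of topological recurrence that is not a set of measurable recurrence~\cite{Kr87}. Such a set gives the group in Theorem~\ref{t:A}.

The proof rests on a difference between pure and mixed states. The group $N_R$ is generated by abelian groups $M_v$ with $v\in\Z$. Two of them generate their free product if $\abs{v-w}\in R$, and otherwise they commute. We attach an $R$-independent set to each pure state on $\Cr(N_R)$ (Lemma~\ref{l:active}). If $R$ is a set of topological recurrence, then this set has arbitrarily long gaps, and these allow us to average the pure state to the trace. This suffices for $C^*$-irreducibility. On the other hand an $R$-independent set of positive density gives an invariant mixed state that is different from the trace. The same construction gives an inclusion of $\Cr(P_\infty)$ that is $C^*$-irreducible and $\Zst$-stable but not selfless (Corollary~\ref{c:braids}).

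Our last theorem concerns absorption of the Jiang--Su algebra $\Zst$. The reduced $C^*$-algebras of the infinite braid group~\cite{Om26} and of Thompson's group $F$~\cite{BG26} are $\Zst$-stable. The obstructions used in these papers already exclude the McDuff property for $W^*(G)$. For simple separable unital nuclear infinite-dimensional $C^*$-algebras with a unique tracial state, Matui and Sato obtain $\Zst$-stability from strict comparison and the McDuff property of the weak closure~\cite{MS12}. It is natural to ask whether these two conditions also suffice for $C^*$-simple groups. They do not. Put
\[
\Lambda=\langle x,y,s,t\mid [x,[x,y]]=[y,[x,y]]=[t,x]=[t,y]=e,\ sxs^{-1}=x^2,\ sys^{-1}=y^2\rangle.
\]

\begin{theoremx}\label{t:C}
The algebra $\Cr(\Lambda)$ is exact and completely selfless, and $W^*(\Lambda)$ is a McDuff factor. But $\Cr(\Lambda)$ is not $\Zst$-stable. More generally, if $D$ is a separable unital $C^*$-algebra, then $\Cr(\Lambda)\otimes D$ is $\Zst$-stable only if $D$ is.
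\end{theoremx}

The closest earlier result is due to Niu and Wang~\cite{NW21}, who construct a tracially AF algebra that is not $\Zst$-stable as an inductive limit. Our obstruction is a spectral gap in the quasi-regular representation associated with an amenable subgroup (Proposition~\ref{p:gap}).

We do not settle~\cite[Problem~XCI]{STW} itself. Theorem~\ref{t:A} shows that a positive solution cannot extend to all $C^*$-irreducible group inclusions.

Section~\ref{sec:groups} defines the groups $G_R$ and proves the norm estimates. Theorems~\ref{t:A} and~\ref{t:B} are proved in Sections~\ref{sec:irred} and~\ref{sec:selfless}. Sections~\ref{sec:gap} and~\ref{sec:mcduff} prove Theorem~\ref{t:C} and can be read on their own. Throughout, $\tau$ is the canonical trace and tensor products are minimal.

\section{The groups and their averages}\label{sec:groups}

Fix a nonempty set $R$ of positive integers. For $v\in\Z$ let $M_v$ be the free abelian group with basis $\{x_{v,j}:j\in\Z\}$, written multiplicatively. Consider the full direct product
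\[
\prod_{(v,w)\in\Z^2,\ w-v\in R}M_v*M_w.
\]
We embed each $M_u$ in this product. The coordinate of $c\in M_u$ at $(v,w)$ is $c$ if $u\in\{v,w\}$ and is $e$ otherwise. Let $N=N_R$ be the subgroup generated by all the $M_u$.

If $v\neq w$ and $\abs{v-w}\notin R$, then no coordinate involves both $M_v$ and $M_w$. So these groups commute in $N$. Hence
\[
K_E=\langle M_v:v\in E\rangle
\]
is abelian for every $R$-independent set $E$. The indicator function of an amenable subgroup defines a state on the reduced group $C^*$-algebra. We write $\varphi_E$ for the state on $\Cr(N)$ given by $K_E$.

There are commuting automorphisms $\alpha$ and $\beta$ of $N$ with
\[
\alpha(x_{v,j})=x_{v+1,j},\qquad\beta(x_{v,j})=x_{v,j+1}.
\]
They define an action of $\Z^2$ on $N$ and on $\Cr(N)$. We let $\F_2$ act through its abelianization and put $G_R=N\rtimes\F_2$. This group is generated by $\F_2$ and $x_{0,0}$, and it is torsion-free. A finitely generated subgroup of $N$ embeds in a finite direct product of the groups $M_v*M_w$. So $N$ and $G_R$ are exact by the usual permanence properties~\cite[Chapter~5]{BrO08}.

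For each $v$ there is a homomorphism $\rho_v\colon N\to M_v$ that fixes $M_v$ and kills every other $M_u$. For $s\in N$ and $r\geq1$ put
\[
C(s)=\{v\in\Z:\rho_v(s)\neq e\},\qquad m_r(s)=\frac1r\sum_{j=1}^r\lambda(\beta^j(s)).
\]
The set $C(s)$ is finite, and $C(\alpha^n(s))=C(s)+n$.

For a finitely supported probability measure $\mu$ on a group we write $\lambda(\mu)=\sum_g\mu(g)\lambda(g)$. If $q$ is a group homomorphism, then
\begin{equation}\label{e:quotient}
\norm{\lambda(\mu)}\leq\norm{\lambda(q_*\mu)}.
\end{equation}
Indeed the moments $\tau((\lambda(\mu)^*\lambda(\mu))^k)$ can only increase under $q$. We also need the following standard estimate of Powers type.

\begin{lemma}\label{l:powers}
Let $\mu$ be a finitely supported probability measure on the reduced words of length at least two in a free product of two groups. Suppose that each first syllable has probability at most $p$ and each last syllable has probability at most $p'$. Then $\norm{\lambda(\mu)}\leq\sqrt p+\sqrt{p'}$.
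\end{lemma}

\begin{proof}
For a syllable $c$ let $P_c$ be the projection onto the span of the words with first syllable $c$. These projections are pairwise orthogonal. Let $w$ have length at least two, first syllable $c$ and last syllable $d$. If $g$ does not have first syllable $d^{-1}$, then $wg$ has first syllable $c$. Therefore
\[
\lambda(w)=P_c\lambda(w)(1-P_{d^{-1}})+\lambda(w)P_{d^{-1}}.
\]
Averaging gives $\lambda(\mu)=\sum_cP_cS_c+\sum_dS'_dP_{d^{-1}}$. Here $\norm{S_c}$ is at most the probability of the first syllable $c$, and $\norm{S'_d}$ is at most the probability of the last syllable $d$. The first sum has norm at most $(\sum_c\norm{S_c}^2)^{1/2}\leq\sqrt p$. In the same way the second has norm at most $\sqrt{p'}$.
\end{proof}

\begin{lemma}\label{l:estimate}
Let $s,s',g\in N$ and $r,r'\geq1$.
\begin{itemize}
\item[(a)] If $s\neq e$ and $C(s)=\emptyset$, then $\norm{m_r(s)}\leq2/\sqrt r$.
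\item[(b)] If $\abs{v-w}\in R$ for some $v\in C(s)$ and $w\in C(s')$, then
\[
\norm{m_r(s)\lambda(g)m_{r'}(s')}\leq2/\sqrt r+2/\sqrt{r'}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The coordinate maps $N\to M_v*M_w$ commute with $\beta$. If $c\in M_v\setminus\{e\}$, then the elements $\beta^j(c)$ are distinct. So Lemma~\ref{l:powers} and~\eqref{e:quotient} give $\norm{m_r(s)}\leq2/\sqrt r$ whenever some coordinate of $s$ has length at least two.

(a) Some coordinate of $s$ is nontrivial. It cannot have length one, since $C(s)$ is empty.

(b) Let $\bar s$, $\bar s'$ and $\bar g$ be the images in $M_v*M_w$. If $\bar s$ or $\bar s'$ has length at least two, then the first paragraph applies. Otherwise $\bar s\in M_v\setminus\{e\}$ and $\bar s'\in M_w\setminus\{e\}$. Write $\bar g=cg_0c'$ with $c\in M_v$ and $c'\in M_w$, where $g_0$ is either trivial or a reduced word that begins in $M_w$ and ends in $M_v$. Since $M_v$ and $M_w$ are abelian,
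\[
\beta^j(\bar s)\,\bar g\,\beta^k(\bar s')=c\cdot\beta^j(\bar s)g_0\beta^k(\bar s')\cdot c'.
\]
The word in the middle is reduced of length at least two. Its first syllable determines $j$ and its last syllable determines $k$. Now apply Lemma~\ref{l:powers} with $p=1/r$ and $p'=1/r'$, and then~\eqref{e:quotient}.
\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-irreducibility and topological recurrence}\label{sec:irred}

Put $B=\Cr(N)$. Let $\varphi$ be a pure state on $B$ with GNS representation $\pi$. Call $s\in N$ \emph{active} if $\pi(m_r(s))$ does not tend to zero in the weak operator topology as $r\to\infty$. Let $E(\varphi)\subseteq\Z$ be the union of the sets $C(s)$ over all active $s$.

\begin{lemma}\label{l:active}
The set $E(\varphi)$ is $R$-independent. If $s\in N\setminus\{e\}$, and $C(s)$ is either empty or not contained in $E(\varphi)$, then $\varphi(m_r(s))\to0$.
\end{lemma}

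\begin{proof}
Suppose that $s$ and $s'$ are active and that $\abs{v-w}\in R$ with $v\in C(s)$ and $w\in C(s')$. Choose nonzero weak cluster points $P$ of $(\pi(m_r(s)))_r$ and $Q$ of $(\pi(m_r(s')))_r$. In Lemma~\ref{l:estimate}(b) we pass to the limit first in $r$ and then in $r'$. This gives $P\pi(\lambda(g))Q=0$ for all $g\in N$. Since $\pi$ is irreducible, $PTQ=0$ for every bounded operator $T$. This is impossible. The second statement follows from the definition and Lemma~\ref{l:estimate}(a).
\end{proof}

By a \emph{translate} of $b\in B$ we mean an element $\alpha^n\beta^j(b)$.

\begin{proposition}\label{p:minimal}
The set $R$ is a set of topological recurrence if and only if every nonzero positive $b\in B$ has finitely many translates with invertible sum.
\end{proposition}

\begin{proof}
For $b\geq0$ let $S_b$ be the set of states that vanish on all translates of $b$. It is a closed face of the state space. By compactness it is empty if and only if some finite sum of translates is invertible.

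Suppose that $R$ is a set of topological recurrence and that $S_b\neq\emptyset$. Then $S_b$ contains a pure state $\varphi$. Let $X\subseteq N\setminus\{e\}$ be finite and put $W=\bigcup_{s\in X}C(s)$. The sets $E(\varphi)-w$ with $w\in W$ are $R$-independent, so they do not cover $\Z$. Hence there is $n$ with $(W+n)\cap E(\varphi)=\emptyset$. By Lemma~\ref{l:active},
\[
\frac1r\sum_{j=1}^r(\varphi\circ\alpha^n\beta^j)(\lambda(s))=\varphi(m_r(\alpha^n(s)))\to0\qquad\text{for all }s\in X.
\]
The states on the left lie in $S_b$. Since $X$ was arbitrary, $\tau\in S_b$. But $\tau$ is faithful, so $b=0$.

Conversely suppose that $\Z$ has a finite coloring with $R$-independent color classes. The orbit closure of this coloring under the shift contains a uniformly recurrent coloring. Let $E$ be a nonempty color class of the latter. Then $E$ is $R$-independent and has bounded gaps. Choose a finite interval $W$ such that $W+n$ meets $E$ for every $n$.

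Identify $\Cr(M_v)$ with $C(\widehat{M_v})$. Let $p_v\in B^{**}$ be the closed projection given by the trivial character of $M_v$. Then $\tau(p_v)=0$, and $p_v\lambda(c)=\lambda(c)p_v=p_v$ for $c\in M_v$. If $\abs{v-w}\notin R$, then $p_v$ and $p_w$ commute. If $\abs{v-w}\in R$, then
\[
\norm{p_vp_w}=\norm{p_vm_r(x_{v,0})m_r(x_{w,0})p_w}\leq4/\sqrt r
\]
for all $r$, so $p_vp_w=0$. Thus all the $p_v$ commute. The supremum of two commuting closed projections is closed~\cite[Theorem~II.7]{Ak69}. So $p=\bigvee_{v\in W}p_v$ is closed, and $p\neq1$ since $\tau(p)=0$. Hence there is a nonzero positive $b\in B$ with $bp=0$. Given $n$ and $j$, choose $v\in W$ with $v+n\in E$. The state $\varphi_E\circ\alpha^n\beta^j$ takes the value one at $p_v$, so it vanishes at $b$. Therefore $\varphi_E\in S_b$.
\end{proof}

For the rest of this section let $H$ be any countable $C^*$-simple group with a surjection onto $\Z^2$. Let $L$ be the kernel and put $G=N\rtimes H$. The group $L$ commutes with $N$. Let $\E\colon\Cr(G)\to B$ be the canonical conditional expectation. It is faithful and $H$-equivariant.

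\begin{proposition}\label{p:irred}
The inclusion $\Cr(H)\subseteq\Cr(G)$ is $C^*$-irreducible if and only if $R$ is a set of topological recurrence. In that case $W^*(H)'\cap W^*(G)=\C$.
\end{proposition}

\begin{proof}
The centralizer of $L$ in $H$ is a solvable normal subgroup, so it is trivial. Moreover $L$ is $C^*$-simple~\cite[Theorem~1.4]{BKKO}. A group has Powers averaging over any normal $C^*$-simple subgroup with trivial centralizer~\cite{Ur22}. Thus $H$ has Powers averaging over $L$.

Suppose that $R$ is a set of topological recurrence, and let $a\in\Cr(G)$ be positive and nonzero. We claim that a finite sum of elements $\lambda(h)^*a\lambda(h)$ with $h\in H$ is invertible. By Proposition~\ref{p:minimal} applied to $\E(a)$, we may replace $a$ by such a sum and assume that $\E(a)\geq3$. Choose
\[
a_0=\E(a_0)+\sum_{f\in X}b_f\lambda(f)
\]
with $\norm{a-a_0}<1/2$, where $X\subseteq H\setminus\{e\}$ is finite and $b_f\in B$. An average $\Phi$ of conjugations by elements of $L$ is a $B$-bimodule map. So we can choose $\Phi$ with $\norm{\Phi(a_0)-\E(a_0)}<1$. Then $\norm{\Phi(a)-\E(a)}<2$, and $\Phi(a)$ is invertible. This proves the claim.

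By the claim, every nonzero ideal of an intermediate $C^*$-algebra contains an invertible element. The claim also gives $\Cr(H)'\cap\Cr(G)=\C$. So every $g\neq e$ has infinitely many conjugates under $H$, and hence $W^*(H)'\cap W^*(G)=\C$.

Now suppose that $R$ is not a set of topological recurrence. By the proof of Proposition~\ref{p:minimal} there are a nonzero positive $b\in B$ and a state $\varphi$ that vanishes on all its translates. Then $\varphi$ vanishes on the $C^*$-algebra $D$ generated by these translates. The closed linear span $I$ of $D\lambda(H)$ is a nonzero ideal in the intermediate $C^*$-algebra $I+\Cr(H)$. It is proper, since $\varphi\circ\E$ vanishes on it.
\end{proof}

\begin{proposition}\label{p:dixmier}
If $R$ is not a set of measurable recurrence, then the inclusion $\Cr(H)\subseteq\Cr(G)$ does not have the relative Dixmier property.
\end{proposition}

\begin{proof}
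Choose an $R$-independent set $E$, a number $\delta>0$ and finite intervals $I_k\subseteq\Z$ with $\abs{I_k}\to\infty$ and $\abs{E\cap I_k}\geq\delta\abs{I_k}$. Let $\psi$ be a cluster point of the states
\[
\frac1{\abs{I_k}}\sum_{n\in I_k}\varphi_E\circ\alpha^n.
\]
Then $\psi$ is $\alpha$-invariant and $\psi(\lambda(x_{0,0}))\geq\delta$. It is $\beta$-invariant because $\beta(K_E)=K_E$. So $\psi\circ\E$ is invariant under conjugation by $\lambda(H)$. It follows that $\Cr(H)$ lies in the centralizer of $\psi\circ\E$. Thus both $\psi\circ\E$ and $\tau$ are constant on the closed convex hull of the conjugates of $\lambda(x_{0,0})$ by unitaries of $\Cr(H)$. The two constants are different, so this hull contains no scalar.
\end{proof}

\section{Selfless inclusions and measurable recurrence}\label{sec:selfless}

Let $\omega$ be a free ultrafilter on $\N$, and write $A^\omega$ for the norm ultrapower of $A$. Following~\cite{HKEPR}, an inclusion $D\subseteq(A,\tau)$ is \emph{selfless} if the diagonal map $A\to A^\omega$ extends to a state-preserving $*$-homomorphism on a reduced free product $(A,\tau)*(C,\kappa)$ with $C\neq\C$, in such a way that $C$ goes into $D^\omega$. Here $\kappa$ is a state with faithful GNS representation. The case $D=A$ defines selflessness of $A$. Selfless inclusions have the relative Dixmier property~\cite[Theorem~2.5(iv)]{HKEPR}.

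In the next lemma $G=G_R$. Its proof adapts Ozawa's construction of a Toeplitz isometry~\cite[Theorem~9]{Oz}.

\begin{lemma}\label{l:selfless}
Let $\F_2\leq\Gamma\leq G$. Suppose that for every finite set $X\subseteq N\setminus\{e\}$ and every $\varepsilon>0$ there are $h_1,\dotsc,h_n\in\Gamma$ that satisfy~\eqref{e:powers}. Then $\Cr(\Gamma)\subseteq\Cr(G)$ is selfless.
\end{lemma}

\begin{proof}
Let $q\colon G\to\F_2$ be the quotient map. Fix a finite set $Y\subseteq G\setminus\{e\}$ and $\varepsilon>0$, and choose $h_1,\dotsc,h_n$ for $X=Y\cap N$. The list of all products $h_ih_j^{-1}$ also satisfies~\eqref{e:powers}, and it is invariant under inversion. So we may assume that~\eqref{e:powers} holds for the $h_i^{-1}$ as well. By repeating the list we may also assume that $n>1/\varepsilon$.

For a reduced word $u\in\F_2$ let $[u]$ be the set of reduced words that begin with $u$. Take $2n$ points of $\partial\F_2$ with trivial stabilizers and in different orbits. Let $u_i^+$ and $u_i^-$ for $1\leq i\leq n$ be sufficiently long initial segments of these points. Then the sets $[u_i^\pm]$ are pairwise disjoint, and their union is disjoint from its translate by $q(y)$ for each $y\in Y\setminus N$.

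Every coset of $[\F_2,\F_2]$ contains a reduced word of the form $u_i^+c\,(u_i^-)^{-1}$. So there is $w_i\in h_i[\F_2,\F_2]\subseteq\Gamma$ such that $q(w_i)$ has this form. The elements $w_i$ and $h_i$ induce the same automorphism of $N$. Put
\[
E_i^+=q^{-1}([u_i^+]),\qquad E_i^-=G\setminus w_i^{-1}E_i^+\subseteq q^{-1}([u_i^-]).
\]
Let $P_i^\pm$ be the projection onto $\ell^2(E_i^\pm)$. These projections are pairwise orthogonal and commute with $\lambda(N)$. Moreover $P_i^+\lambda(w_i)=\lambda(w_i)(1-P_i^-)$. Hence the operator
\[
T=\frac1{\sqrt{2n}}\sum_{i=1}^n\bigl(P_i^+\lambda(w_i)+P_i^-\lambda(w_i)^*\bigr)
\]
satisfies $T+T^*=(2n)^{-1/2}\sum_i(\lambda(w_i)+\lambda(w_i)^*)\in\Cr(\Gamma)$. For $y\in Y\setminus N$ we have $T^*\lambda(y)T=0$. For $s\in N$ we have
\[
T^*\lambda(s)T=\frac1{2n}\sum_{i=1}^n\bigl(\lambda(h_i^{-1}sh_i)(1-P_i^-)+\lambda(h_ish_i^{-1})(1-P_i^+)\bigr).
\]
The terms containing the $P_i^\pm$ form a block diagonal operator of norm at most $1/(2n)$. Therefore $\norm{T^*\lambda(y)T-\tau(\lambda(y))}<2\varepsilon$ for all $y\in Y\cup\{e\}$.

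Now let $Y$ increase to $G\setminus\{e\}$ and let $\varepsilon\to0$. We get $T\in B(\ell^2(G))^\omega$ with $T+T^*\in\Cr(\Gamma)^\omega$ and $T^*aT=\tau(a)1$ for all $a\in\Cr(G)$. The universal $C^*$-algebra for the last relation is the reduced free product of $\Cr(G)$ with the Toeplitz algebra in its vacuum state, see~\cite[proof of Theorem~9]{Oz} or~\cite[Section~2.1]{Ro26}. By restriction we get a unital $*$-homomorphism
\[
(\Cr(G),\tau)*(C([-2,2]),\sigma)\to\Cr(G)^\omega,
\]
where $\sigma$ is the semicircle law. It fixes $\Cr(G)$ and sends the identity function to $T+T^*$. It preserves the traces, since the free product has only one tracial state~\cite[Theorem~2]{Dy99}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
The first statement is Proposition~\ref{p:irred}. We have recalled that (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{p:dixmier}.

Assume (iii). We show that $\tau$ is the only $\Z^2$-invariant state on $B=\Cr(N)$. Let $\psi$ be invariant and let $s\in N\setminus\{e\}$. Then $\psi(\lambda(s))=\psi(m_r(\alpha^n(s)))$ for all $r$ and $n$. If $C(s)$ is empty, this number is zero by Lemma~\ref{l:estimate}(a). Otherwise fix $v\in C(s)$. Since $B$ is separable, Choquet's theorem gives a probability measure $\nu$ on the pure states with $\psi=\int\varphi\,d\nu(\varphi)$. Consider the Borel functions
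\[
f_n(\varphi)=\limsup_{r\to\infty}\abs{\varphi(m_r(\alpha^n(s)))}\leq1.
\]
By Fatou's lemma $\abs{\psi(\lambda(s))}\leq\int f_n\,d\nu$ for every $n$. By Lemma~\ref{l:active} we have $f_n(\varphi)=0$ unless $v+n\in E(\varphi)$, and $E(\varphi)$ has density zero by (iii). So $\frac1k\sum_{n=1}^kf_n\to0$ pointwise. Dominated convergence gives $\psi(\lambda(s))=0$. Thus $\psi=\tau$.

It follows that the averages of the translates of any $b\in B$ over large squares in $\Z^2$ converge in norm to $\tau(b)$. Indeed, if this failed for a self-adjoint $b$, then a cluster point of averaged states would be an invariant state different from $\tau$. Now Lemma~\ref{l:selfless} with $\Gamma=\F_2$ gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By~\cite{Kr87} there is a set $R$ of topological recurrence that is not a set of measurable recurrence. Put $G=G_R$. Then (a) follows from Proposition~\ref{p:irred} and (c) from Proposition~\ref{p:dixmier}. By (a) the group $G$ is $C^*$-simple, so it has Powers averaging over itself~\cite{Ha16,Ke20}. Hence $\Cr(G)$ is selfless by Lemma~\ref{l:selfless} with $\Gamma=G$. Finally $\Cr(\F_2)$ is selfless by~\cite{AGKEP}.
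\end{proof}

Recall that an inclusion $D\subseteq A$ is \emph{$\Zst$-stable} if it is isomorphic to the inclusion $D\otimes\Zst\subseteq A\otimes\Zst$.

\begin{corollary}\label{c:braids}
Every countable $C^*$-simple group $H$ that surjects onto $\Z^2$ is a subgroup of a countable group $G$ such that $\Cr(H)\subseteq\Cr(G)$ is $C^*$-irreducible but not selfless. For $H=P_\infty$ the inclusion can in addition be taken $\Zst$-stable.
\end{corollary}

\begin{proof}
Take $R$ as in the last proof and $G=N_R\rtimes H$. Then Propositions~\ref{p:irred} and~\ref{p:dixmier} apply. The group $P_\infty$ is $C^*$-simple, and its abelianization is free abelian of infinite rank, see~\cite{Om26}. Each finite subset of $P_\infty$ commutes with a copy of $\F_2$ in $[P_\infty,P_\infty]$~\cite[Section~3]{Om26}. This copy also commutes with $N_R$. So every finite subset of $G$ commutes with a copy of $\F_2$ in $P_\infty$. By~\cite[Theorem~2.1]{Om26} this implies that the inclusion is $\Zst$-stable.
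\end{proof}

\section{\texorpdfstring{$\Zst$}{Z}-stability and amenable subgroups}\label{sec:gap}

For a separable unital $C^*$-algebra $A$ let $F(A)$ be the commutant of $A$ in $\ell^\infty(\N,A)/c_0(\N,A)$. Then $A$ is $\Zst$-stable if and only if there is a unital $*$-homomorphism $\Zst\to F(A)$~\cite[Theorem~2.2]{TW07}.

The next proposition uses the spectral gap argument of Effros~\cite{Ef75}, as do~\cite{NW21} and~\cite[Proposition~2.2]{Om26}. We apply it on $\ell^2(G/K)$ in place of $\ell^2(G)$. For $K=\{e\}$ and $H=G$ the hypothesis says that $G$ is not inner amenable.

\begin{proposition}\label{p:gap}
Let $K$ be an amenable subgroup of a countable group $G$, and let $H\leq G$ normalize $K$. Suppose that the action $h\cdot gK=hgh^{-1}K$ of $H$ on $(G/K)\setminus\{K\}$ has no invariant mean. Then for every separable unital $C^*$-algebra $D$ there is a unital $*$-homomorphism $F(\Cr(G)\otimes D)\to F(D)$. Consequently $\Cr(G)\otimes D$ is $\Zst$-stable only if $D$ is, and $\Cr(G)$ is not $\Zst$-stable.
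\end{proposition}

\begin{proof}
Represent $D$ faithfully on a Hilbert space $\mathcal H$. Since $K$ is amenable, the quasi-regular representation gives a representation $\pi$ of $\Cr(G)\otimes D$ on $\ell^2(G/K)\otimes\mathcal H$. Let $V$ be the isometry $\xi\mapsto\delta_K\otimes\xi$, and put
\[
\Phi(a)=V^*\pi(a)V,\qquad W(a)=(1-VV^*)\pi(a)V.
\]
Then $\Phi$ is a slice map. So it is a unital completely positive $D$-bimodule map onto $D$. Moreover
\begin{equation}\label{e:mult}
\Phi(a^*b)-\Phi(a)^*\Phi(b)=W(a)^*W(b).
\end{equation}

For $h\in H$ let $\kappa(h)$ be the unitary $\delta_{gK}\otimes\xi\mapsto\delta_{hgh^{-1}K}\otimes\xi$, and put $u_h=\lambda(h)\otimes1$. Then $\kappa(h)V=V$ and $\kappa(h)\pi(a)\kappa(h)^*=\pi(u_hau_h^*)$. Hence $\kappa(h)W(a)=W(u_hau_h^*)$. Since there is no invariant mean, there is a finite set $S\subseteq H$ such that $\abs S^{-1}\sum_{h\in S}\kappa(h)$ has norm $c<1$ on the range of $1-VV^*$. Therefore
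\[
(1-c)\norm{W(a)}\leq\max_{h\in S}\norm{W(a)-\kappa(h)W(a)}\leq\max_{h\in S}\norm{[a,u_h]}.
\]
So $W$ tends to zero along every bounded central sequence. By~\eqref{e:mult} the map $F(\Cr(G)\otimes D)\to F(D)$ induced by $\Phi$ is multiplicative. For the last assertion take $D=\C$.
\end{proof}

\section{A finitely presented McDuff group}\label{sec:mcduff}

Let $K=\langle x,y\rangle$ be the integer Heisenberg group, with central element $z=xyx^{-1}y^{-1}$. Then $x^ky^l=z^{kl}y^lx^k$. Let $\theta$ be the endomorphism with $\theta(x)=x^2$ and $\theta(y)=y^2$. It is injective and $\theta(z)=z^4$. Its image has index $16$, and $\bigcap_n\theta^n(K)=\{e\}$. The group $\Lambda$ from the introduction is the multiple HNN extension
\[
\Lambda=\langle K,s,t\mid sks^{-1}=\theta(k),\ tkt^{-1}=k\text{ for }k\in K\rangle.
\]
It is modeled on the Baumslag--Solitar groups and on Vaes' groups~\cite{Va12}, whose inner amenability also comes from amenable subgroups, compare~\cite{Ki15}.

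Let $T$ be the Bass--Serre tree. Its vertex set is $\Lambda/K$, and $gK$ is joined to $gsK$ and $gtK$ for each $g\in\Lambda$. The subgroup $\F=\langle s,t\rangle$ is free on $s$ and $t$. Killing $K$ gives a retraction $q\colon\Lambda\to\F$. The vertices $fK$ with $f\in\F$ span a copy $T_0\subseteq T$ of the Cayley tree of $\F$.

\begin{lemma}\label{l:tree}
The algebra $\Cr(\Lambda)$ is exact and completely selfless.
\end{lemma}

\begin{proof}
The vertex stabilizers are amenable, so $\Lambda$ is exact~\cite[Chapter~5]{BrO08}. The tree $T$ is locally finite, the action is transitive on vertices, and $s$ and $t$ are hyperbolic with disjoint pairs of endpoints. So the action is minimal and of general type, and $\partial T$ is an extreme boundary~\cite[Section~4]{LBMB}.

Suppose that $g$ fixes a nonempty open subset of $\partial T$ pointwise. Then it fixes a half-tree pointwise. Each vertex $hK$ has $16$ neighbors of the form $hksK$ with $k\in K$. So the half-tree contains a ray $(hs^nK)_{n\geq0}$ for some $h\in\Lambda$. Then $h^{-1}gh\in\bigcap_n\theta^n(K)$, and $g=e$. Thus the action on $\partial T$ is topologically free. By Ozawa's theorem~\cite[Theorem~1 and Section~6]{Oz}, the reduced $C^*$-algebra of an infinite countable group with a topologically free extreme boundary is completely selfless.
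\end{proof}

Put $t'=s^{-1}ts$ and $H=\langle t,t'\rangle$. Then $H$ is free on $t$ and $t'$, and it commutes with $K$.

\begin{lemma}\label{l:stabilizers}
For every $g\in\Lambda\setminus K$ the group $H_g=\{h\in H:hgh^{-1}K=gK\}$ is abelian.
\end{lemma}

\begin{proof}
The element $q(g)$ commutes with $H_g$ in the free group $\F$. So $H_g$ is cyclic if $q(g)\neq e$. Assume that $q(g)=e$.

Let $T_1\subseteq T_0$ be the subgraph spanned by the vertices $fK$ and $fs^{-1}K$ with $f\in H$. It is connected, because $K$ is joined to $tK$ and to $s^{-1}K$, and $s^{-1}K$ is joined to $t's^{-1}K$. So $T_1$ is an $H$-invariant subtree. The group $K$ fixes $T_1$ pointwise, since it commutes with $H$ and lies in $s^{-1}Ks$.

Let $h\in H_g\setminus\{e\}$. Then $h$ is hyperbolic, and its axis $\ell$ lies in $T_1$. We have $g^{-1}hg=kh$ for some $k\in K$, and $kh$ also has axis $\ell$. Hence $g\ell=\ell$. If $fK$ and $gfK=f'K$ are vertices of $\ell$ with $f,f'\in\F$, then applying $q$ gives $f=f'$. So $g$ fixes $\ell$ pointwise.

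Each vertex $fK$ with $f\in H$ has stabilizer $K$. Since $g\notin K$, the line $\ell$ contains no such vertex. The remaining vertices of $T_1$ span a disjoint union of lines, with vertex sets $f\langle t'\rangle s^{-1}K$ for $f\in H$. So $\ell$ is one of these lines, and $h\in f\langle t'\rangle f^{-1}$ for some $f\in H$. In particular $h\notin[H,H]$. Thus $H_g$ embeds in the abelianization of $H$.
\end{proof}

\begin{proposition}\label{p:mcduff}
The von Neumann algebra $W^*(\Lambda)$ is a McDuff factor.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:tree} the group $\Lambda$ is $C^*$-simple, so $W^*(\Lambda)$ is a $\mathrm{II}_1$ factor. By McDuff's theorem~\cite{McD70} it suffices to find two bounded central sequences whose commutators do not tend to zero in $\norm{\cdot}_2$. We find them in $W^*(K)$, which commutes with $\lambda(t)$. We write $\theta$ also for the endomorphism $\Ad\lambda(s)$ of $W^*(K)$.

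Identify the central subalgebra $W^*(\langle z\rangle)$ of $W^*(K)$ with $L^\infty(\R/\Z)$, so that $\lambda(z)$ is the function $\gamma\mapsto\exp(2\pi i\gamma)$. Then $\theta(f)(\gamma)=f(4\gamma)$. For $\gamma\in\R/\Z$ let $\abs\gamma$ be its distance from zero.

Fix $0<\varepsilon<1/4$ and an interval $J\subseteq\R/\Z$ of length $\varepsilon$. Let $J_j$ be the set of $\gamma$ for which $j$ is the least nonnegative integer with $4^j\gamma\in J$. Multiplication by $4$ is ergodic. So there is $n$ such that $J_1\cup\dotsb\cup J_n$ has measure greater than $1-2\varepsilon$.

For each irrational $\gamma$ there are integers $k$ and $l$ with
\begin{equation}\label{e:kl}
\abs{k\gamma}<2^{-n}\varepsilon,\qquad\abs{l\gamma}<2^{-n}\varepsilon,\qquad\abs{4^nkl\gamma-\tfrac12}<\varepsilon.
\end{equation}
Indeed the integers $l$ that satisfy the second condition have gaps bounded by some $d\geq1$. Choose $k$ such that $k\gamma$ is represented by a real number $\eta$ with $0<\eta<4^{-n}\varepsilon/d$. As $l$ runs through these integers, the real numbers $4^nl\eta$ have gaps less than $\varepsilon$. So one of them is within $\varepsilon$ of $1/2$. Let $(k(\gamma),l(\gamma))$ be the first solution of~\eqref{e:kl} in a fixed enumeration of $\Z^2$. This gives measurable functions $k$ and $l$. Define unitaries in $W^*(K)$ by
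\[
u=\sum_{m\in\Z}1_{\{k=m\}}\lambda(x)^{2^nm},\qquad v=\sum_{m\in\Z}1_{\{l=m\}}\lambda(y)^{2^nm}.
\]
The third condition in~\eqref{e:kl} gives $\norm{uv+vu}\leq2\pi\varepsilon$.

Let $0\leq j\leq n$. Then $\theta^j(u)$ commutes with $\lambda(x)$. It commutes with $\lambda(y)$ up to multiplication by the central function
\[
\exp\bigl(2\pi i\,2^{n+j}k(4^j\gamma)\gamma\bigr)=\exp\bigl(2\pi i\,2^{n-j}k(4^j\gamma)\,4^j\gamma\bigr).
\]
By~\eqref{e:kl} at the point $4^j\gamma$, this function is within $2\pi\varepsilon$ of one. The same holds for $\theta^j(v)$ with $x$ and $y$ interchanged. Now consider the contractions
\[
U=\sum_{j=0}^n1_{J_j}\theta^j(u),\qquad V=\sum_{j=0}^n1_{J_j}\theta^j(v).
\]
The projections $1_{J_j}$ are orthogonal and central in $W^*(K)$. So the commutators of $U$ and $V$ with $\lambda(x)$ and $\lambda(y)$ have norm at most $2\pi\varepsilon$. If $\gamma\in J_j$ with $1\leq j\leq n$, then $4\gamma\in J_{j-1}$. Hence $1_{J_j}\theta(U)=1_{J_j}U$ for these $j$, and
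\[
\norm{[U,\lambda(s)]}_2=\norm{\theta(U)-U}_2\leq2\sqrt{2\varepsilon}.
\]
The same estimate holds for $V$. Finally $\norm{UV+VU}\leq2\pi\varepsilon$ and $\norm{UV}_2^2\geq1-2\varepsilon$. As $\varepsilon\to0$ we obtain central sequences with $\norm{[U,V]}_2\to2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The first statement is Lemma~\ref{l:tree} together with Proposition~\ref{p:mcduff}. By Lemma~\ref{l:stabilizers} the nonamenable group $H$ acts on $(\Lambda/K)\setminus\{K\}$ with amenable stabilizers. So the permutation representation is weakly contained in the regular representation of $H$, and there is no invariant mean. Now apply Proposition~\ref{p:gap}.
\end{proof}

\begin{remark}\label{r:powers}
By Theorem~\ref{t:C} and induction, $\Cr(\Lambda^n)$ is not $\Zst$-stable for any finite $n$. In contrast $\Cr(\bigoplus_\N\Lambda)$ is $\Zst$-stable by~\cite[Theorem~2.1]{Om26}, since $\Lambda$ contains $\F_2$.
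\end{remark}

\subsection*{AI statement}
The results and the text of this paper were produced by an AI model.

\end{document}
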